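\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Real Theta Function Parametrizations and Frequencies for Genuinely
Asymmetric Biquadratic Maps in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We parametrize all regular real level sets of the genuinely
asymmetric McMillan map in $2n$ variables by real theta functions. The case
$n=1$ contains the Jacobian elliptic function parametrization of the genuinely
asymmetric biquadratic curve. On the levels which generalize that curve we
prove that the map from the integrals to the frequencies is a global
diffeomorphism, and we describe its image. The same is proved for the
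symmetric map.
\end{abstract}

\section{Introduction}

In \cite{IR} the real elliptic biquadratic curves were sorted, up to real
M\"obius transformations of each variable, into three canonical families. Two
of them are symmetric in the variables. The third, genuinely asymmetric, family
is
\begin{equation}\label{curve}
 x^2y^2+\gamma(x^2-y^2)+2\epsilon xy=1,
\end{equation}
and each of its curves is invariant under the McMillan map
\begin{equation}\label{map}
 x'=-x-\frac{2\epsilon y}{|y|^2+\gamma}\,,\qquad
 y'=-y-\frac{2\epsilon x'}{|x'|^2-\gamma}\,.
\end{equation}
Iatrou \cite{Iat} parametrized (\ref{curve}) by real Jacobian elliptic
functions $p$ and $q$, of types $\mathrm{dn}$ and $\mathrm{sc}$, and wrote the
orbits as
\begin{equation}\label{orbit}
 (x_t,y_t)=\pm(-1)^t\bigl(p(u+2t\eta),\,q(u+(2t+1)\eta)\bigr),\qquad t\in\ZZ .
\end{equation}
Over the complex numbers the asymmetry can be removed \cite{IR,RCGO}. General
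planar maps preserving biquadratics have since been solved with Weierstrass
functions \cite{Tsu,Dui,LT}, and their real rotation numbers are studied in
\cite{Dui}.

Equation (\ref{map}) still makes sense when $x,y\in\RR^n$ and $\epsilon$ is a
diagonal matrix. Throughout we assume\footnote{The case $\gamma<0$ follows by
interchanging $x$ and $y$. If the two equations contain a real square matrix
and its transpose, with distinct non-zero singular values, then orthogonal
changes of $x$ and $y$ give (\ref{hyp}).}
\begin{equation}\label{hyp}
 \gamma>0,\qquad \epsilon=\mathrm{diag}(\epsilon_1,\dots,\epsilon_n),\qquad
 0<\epsilon_1<\dots<\epsilon_n,
\end{equation}
and we put $a_j=\epsilon_j^2$. The map has the $n$ integrals
\begin{equation}\label{F}
 F_j=x_j^2y_j^2+\gamma(x_j^2-y_j^2)+2\epsilon_jx_jy_j
 +\sum_{k\ne j}\frac{a_j(x_j^2y_k^2+x_k^2y_j^2)
 -2\epsilon_j\epsilon_kx_jy_jx_ky_k}{a_j-a_k},
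\end{equation}
and (\ref{curve}) is the level $F_1=1$ for $n=1$. Its integrability is not new.
The complex scaling $(x,y)\to(cx,y/c)$ with $c^2=i$ turns (\ref{map}) into the
square of the discrete Garnier map of Suris \cite{Sur}, for which separation of
variables is discussed in \cite{Rag}. That scaling, however, does not preserve
real points. For $n\ge2$ we know of no earlier description of the real levels
of (\ref{map}), and of no global result on the frequencies of either map.

In this paper we establish (\ref{orbit}) for every $n$ and every regular real
level, with $p$ and $q$ given by quotients of real theta series (Theorem 1). We
then let the level vary. We give an exact criterion for the frequencies to be
degenerate. On the whole orthant $F_1,\dots,F_n>0$, which is the analogue of
(\ref{curve}), we prove that they are non-degenerate and determine the level,
and we describe which frequencies occur (Theorem 2). Section 3 does the same
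for the symmetric map with $\gamma>0$. Singular levels and repeated
$\epsilon_j$ are not treated.

The parametrization uses Jacobi's method of three polynomials, as presented in
\cite{Mum2}. The variation of periods in Theorem 2 is an argument of the kind
introduced by Krichever, see \cite{BK}. The closest precedent for the global
statement is the theorem of Dragovi\'c and Radnovi\'c \cite{DR}, who used
potential theory to prove injectivity of the frequency map of the ellipsoidal
billiard. Deformations of intervals with fixed harmonic measures are studied in
\cite{DS}. In our problem $n+1$ end points move, subject to a multiplicative
constraint, and we need a comparison result (Lemma 3) in place of a uniqueness
theorem.

\section{Asymmetric Case}

Consider the map (\ref{map}), and introduce $A(\lambda)=\prod_j(\lambda-a_j)$
and
\begin{equation}\label{UVW}
 U=-\gamma+\lambda\sum_j\frac{x_j^2}{\lambda-a_j},\quad
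 V=\gamma+\lambda\sum_j\frac{y_j^2}{\lambda-a_j},\quad
 W=1-\sum_j\frac{\epsilon_jx_jy_j}{\lambda-a_j}.
\end{equation}
The double poles of $\lambda W^2-UV$ cancel. Comparing the residues and the
behaviour at $0$ and $\infty$, we get
\begin{equation}\label{R}
 \lambda W^2-UV=\lambda+\gamma^2-\lambda\sum_j\frac{F_j}{\lambda-a_j}
 =\frac{R(\lambda)}{A(\lambda)},
\end{equation}
where $R$ is a monic polynomial of degree $n+1$ with
\begin{equation}\label{Rval}
 R(0)=\gamma^2A(0),\qquad R(a_j)=-a_jF_jA'(a_j).
\end{equation}
The first half of (\ref{map}), $(x,y)\mapsto(x',y)$, leaves $V$ unchanged and
gives
\begin{equation}\label{step}
 W\mapsto-W+\frac{2V}{V(\infty)},\qquad
 U\mapsto U-\frac{4\lambda W}{V(\infty)}+\frac{4\lambda V}{V(\infty)^2},
\end{equation}
where $V(\infty)=|y|^2+\gamma$. The second half acts by the same formulas with
$U$ and $V$ interchanged. Both preserve $\lambda W^2-UV$, which proves that the
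$F_j$ are integrals.

The nature of a level $F=(F_1,\dots,F_n)$ is determined by the polynomial
\[
 \Delta(\lambda)=\lambda A(\lambda)R(\lambda).
\]
We call the level {\em regular} if $\Delta$ has simple roots, so that in
particular no $F_j$ vanishes. We call it {\em positive} if all $F_j>0$. We call
it {\em admissible} if it is regular and $R$ has real roots
$\mu_0<0<\mu_1<\dots<\mu_n$ such that the {\em bands}
\[
 I_0=[\mu_0,0],\qquad I_j=[\min(a_j,\mu_j),\max(a_j,\mu_j)]\quad(1\le j\le n)
\]
are disjoint. The bands then lie in the order $I_0<I_1<\dots<I_n$. We write
$I_k=[b_{2k},b_{2k+1}]$, and call $G_k=[b_{2k-1},b_{2k}]$, $1\le k\le n$, the
{\em gaps}. By (\ref{Rval}), the sign $\sigma_j$ of $F_j$ is the sign of
$\mu_j-a_j$.

\head{Lemma 1} {\em Every positive level is admissible. Every regular level
which contains a real point is admissible, and at such a point the polynomial
$AV$ has one root $\nu_k\neq0$ in each gap $G_k$.}

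\head{Proof.} If all $F_j>0$, then $1+\gamma^2/\lambda-\sum_jF_j/(\lambda-a_j)$
changes sign on $(-\infty,0)$ and on each $(a_j,a_{j+1})$, where
$a_{n+1}=\infty$. This gives the first claim.

Now take a real point with all $y_j\ne0$. Then
$V/\lambda=\gamma/\lambda+\sum_jy_j^2/(\lambda-a_j)$ has one zero $\nu_j$ in
each $(a_{j-1},a_j)$, where $a_0=0$. Assume also that all $W(\nu_j)\ne0$. The
points satisfying both conditions are dense. The number
$R(\nu_j)=\nu_jA(\nu_j)W(\nu_j)^2$ has sign $(-1)^{n-j+1}$, and $R(0)$ has sign
$(-1)^n$. Hence $R$ has a negative root and one root in each
$(\nu_j,\nu_{j+1})$, where $\nu_{n+1}=\infty$. That is,
\[
 \mu_0<0<\nu_1<I_1<\nu_2<\dots<\nu_n<I_n .
\]
The leading coefficients of $R$ and $AV$ never vanish, so the corresponding
weak inequalities hold at every real point. On a regular level the end points
of the bands are distinct, and $\nu_1\ne0$ because $V(0)=\gamma$. \done

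Fix an admissible level and put $E=I_0\cup\dots\cup I_n$. Let $\Gamma$ be the
curve $w^2=\Delta(\lambda)$, of genus $n$. In real integrals, $w$ denotes the
branch with $w\sim\lambda^{n+1}$ at infinity, taken from the upper half plane.
It is real on the gaps and imaginary on the bands. Let $\infty_+$ be the point
at infinity of this branch, $\infty_-$ the other one, and $O$ the branch point
$\lambda=0$.

Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, and put
$e_0=e_{n+1}=0$ and $s_k=e_0+\dots+e_k$. Normalize the vector $dv$ of
holomorphic differentials, and define a real matrix $B$, by
\[
 \int_{G_k}dv=\tfrac12e_k,\qquad
 \int_{I_0\cup\dots\cup I_{k-1}}dv=-\tfrac i2Be_k\qquad(1\le k\le n).
\]
Then $iB$ is the period matrix for the usual canonical basis whose $a$-cycles
lie over the gaps. Thus $B$ is symmetric and positive definite, and the period
lattice is $\Lambda=\ZZ^n+iB\ZZ^n$. The Abel map $v=\int_{b_0}dv$ changes sign
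under $w\mapsto-w$, and
\begin{equation}\label{half}
 v(b_{2k})=\tfrac12(s_k-iBe_k),\qquad
 v(b_{2k+1})=\tfrac12(s_k-iBe_{k+1})\qquad(0\le k\le n).
\end{equation}

Let $\rho$ be the equilibrium measure of $E$. We use the following standard
facts \cite{Wid,Ran}. The potential
$\int\log(1/|\lambda-\lambda'|)\,d\rho(\lambda')$ has a constant value $C(E)$
on $E$. This value decreases as $E$ grows, and equals $\log(4/|I|)$ for a
single interval $I$. Every function $h$ continuous on the Riemann sphere and
harmonic off $E$ satisfies $h(\infty)=\int h\,d\rho$. Finally
$d\rho=|T|\,d\lambda/(\pi|w|)$, where $T$ is the monic polynomial of degree $n$
with $\int_{G_k}T\,d\lambda/w=0$ for all $k$. It has one root $c_k$ inside each
gap. We define the {\em frequencies} by
\[
 \omega_k=\rho(I_k),\qquad \omega=(\omega_1,\dots,\omega_n).
\]
The function $2\,\mathrm{Re}\,v_j$ extends by reflection to a harmonic function
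off $E$, equal to $1$ on $I_j,\dots,I_n$ and to $0$ on the other bands. Also
$v$ is real to the left of $b_0$. Hence $\eta=v(\infty_+)$ is the real vector
\begin{equation}\label{eta}
 \eta_j=\tfrac12(\omega_j+\dots+\omega_n).
\end{equation}

For $d\in\ZZ^n$, taken modulo $2$, we use the theta series
\[
 \vartheta_d(z)=\sum_{m\in\ZZ^n+d/2}e^{-\pi m\cdot Bm}\cos(2\pi m\cdot z).
\]
They are even, and real on $\RR^n$. Poisson summation shows that
$\vartheta_0>0$ on $\RR^n$. For $l\in\ZZ^n$,
\begin{equation}\label{quasi}
 \vartheta_d(z+l)=(-1)^{d\cdot l}\vartheta_d(z),\qquad
 \vartheta_d(z-\tfrac i2Bl)=e^{\pi l\cdot Bl/4+\pi il\cdot z}\,\vartheta_{d+l}(z).
\end{equation}
The parametrizing functions are listed in Table 1. Their parities follow from
(\ref{quasi}):
\begin{equation}\label{parity}
 p_j(-u)=\sigma_jp_j(u),\qquad q_j(-u)=-\sigma_jq_j(u).
\end{equation}

\begin{table}[ht]
\centering
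\renewcommand{\arraystretch}{2.4}
\begin{tabular}{|c||c|c|c|c|}\hline
Case & $I_j$ & $d_j$ & $p_j(u)$ & $q_j(u)$\\ \hline\hline
$F_j>0$ & $[a_j,\mu_j]$ & $e_j$ &
$|F_j|^{1/4}\,\dfrac{\vartheta_{e_j+e_1}(u+s_j/2)}{\vartheta_0(u)}$ &
$\pm|F_j|^{1/4}\,\dfrac{\vartheta_{e_j}(u+s_j/2)}{\vartheta_{e_1}(u)}$\\ \hline
$F_j<0$ & $[\mu_j,a_j]$ & $e_{j+1}$ &
$|F_j|^{1/4}\,\dfrac{\vartheta_{e_{j+1}+e_1}(u+s_j/2)}{\vartheta_0(u)}$ &
$\pm|F_j|^{1/4}\,\dfrac{\vartheta_{e_{j+1}}(u+s_j/2)}{\vartheta_{e_1}(u)}$\\ \hline
\end{tabular}
\caption{Real parametrization of an admissible level. The constant sign $\pm$
is the one for which $q_j(u)$ has the sign of $p_j(u+\eta)-p_j(u-\eta)$. It can
be read off at any one $u$ where $q_j$ is finite and non-zero.}
\end{table}

\head{Theorem 1} {\em A regular level has real points if and only if it is
admissible. Its real points are then exactly
\begin{equation}\label{param}
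 (x,y)=\bigl(\varsigma\,p(u),\ \varsigma\,q(u+\eta)\bigr),\qquad
 u\in\RR^n,\quad\vartheta_{e_1}(u+\eta)\ne0,
\end{equation}
where $\varsigma=\mathrm{diag}(\pm1,\dots,\pm1)$. The pairs
$(\varsigma,u)$ and $(\tilde\varsigma,u+l)$ give the same point if and only if
\begin{equation}\label{ident}
 l\in\ZZ^n,\qquad
 \tilde\varsigma_j=(-1)^{(d_j+e_1)\cdot l}\,\varsigma_j\quad\mbox{for all }j.
\end{equation}
Wherever it is defined, the map (\ref{map}) acts by
$(\varsigma,u)\mapsto(-\varsigma,u+2\eta)$, so its orbits have the form
(\ref{orbit}). The excluded values of $u$ correspond to $y=\infty$. When they
are added, the level becomes a union of $2^r$ tori of dimension $n$, where $r$
is the number of maximal runs of positive terms in $F_1,\dots,F_n$.}

\medskip
To verify this we need a classical identity of Thomae type
\cite[Chapter IIIa]{Mum2}, which we derive in our normalization. For a branch
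point $b$ with $v(b)=\frac12(s-iBd)$ as in (\ref{half}), put
$\Theta_b(z)=\vartheta_d(z+s/2)$. In particular
\[
 \Theta_O(z)=\vartheta_{e_1}(z),\qquad\Theta_{a_j}(z)=\vartheta_{d_j}(z+s_j/2).
\]
For a divisor $\cD=P_1+\dots+P_n$ with $P_k=(\nu_k,w_k)$, put
\[
 z(\cD)=\sum_{k=1}^n\bigl(v(P_k)-v(b_{2k})\bigr)\in\CC^n/\Lambda .
\]

\head{Lemma 2} {\em If $\cD$ is non-special, then $\Theta_b(z(\cD))=0$ if and
only if $b$ belongs to $\cD$. For distinct branch points $b,b'$ there is a
constant $c$ such that}
\begin{equation}\label{thomae}
 \prod_k\frac{\nu_k-b}{\nu_k-b'}
 =c\,\frac{\Theta_b(z(\cD))^2}{\Theta_{b'}(z(\cD))^2},\qquad
 |c|^2=\left|\frac{\Delta'(b)}{\Delta'(b')}\right| .
\end{equation}

\head{Proof.} Riemann's theorem \cite[Chapter II, Section 3]{Mum1} provides a
constant $\kappa$ with two properties. First, $\vartheta_0$ vanishes, to first
order, exactly on the hypersurface of points
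$v(P_1)+\dots+v(P_{n-1})-\kappa$. Second, if $\vartheta_0(v(P)-z)$ is not
identically zero in $P$, it has $n$ zeros, with Abel sum $z+\kappa$.

Take $z=0$. We have $\vartheta_0(v(b_0))>0$. For $1\le k\le n$ the function
$\Theta_{b_{2k}}$ is odd, so $\vartheta_0(v(b_{2k}))=0$ by (\ref{quasi}). Hence
$\kappa=\sum_kv(b_{2k})$. Since $\Theta_b(z)$ is a nowhere vanishing multiple
of $\vartheta_0(z-v(b))$, the first claim follows. The map $\cD\mapsto z(\cD)$
is birational, and $\lambda-b$ has a double zero at $b$. So the two sides of
(\ref{thomae}) are meromorphic functions on $\CC^n/\Lambda$ with the same
divisor, and they are proportional.

To find $|c|$, split the other $2n$ branch points into two divisors
$\cD_1,\cD_2$ of degree $n$. Both are non-special. By (\ref{half}) the sum of
all the $v(b_i)$ is a period, so $z(\cD_2)\equiv z(\cD_1)+v(b)+v(b')$. By
(\ref{quasi}), this shift replaces $\Theta_b^2/\Theta_{b'}^2$ by its
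reciprocal, up to a factor of modulus one. Multiply the identities for $\cD_1$
and $\cD_2$ and take moduli. The right side gives $|c|^2$ and the left side
gives $|\Delta'(b)/\Delta'(b')|$. \done

\head{Proof of Theorem 1.} By Lemma 1 we may assume that the level is
admissible. Write $\hat U=AU$, $\hat V=AV$ and $\hat W=AW$, so that
\begin{equation}\label{poly}
 \Delta=\lambda^2\hat W^2-\lambda\hat U\hat V .
\end{equation}

{\em Step 1: points and divisors.} To a real point of the level we attach the
divisor $\cD$ with $P_k=(\nu_k,-\nu_k\hat W(\nu_k))$. By Lemma 1 and
(\ref{poly}), $P_k$ lies on the real oval of $\Gamma$ over $G_k$. We call a
divisor with one point on each of these $n$ ovals {\em real}. Its $\nu_k$ are
distinct, so it is non-special. Therefore $\cD\mapsto z(\cD)$ is an injective
local diffeomorphism from the torus of real divisors to $\RR^n/\ZZ^n$. By
compactness it is a bijection.

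Conversely, let $\cD$ be any complex divisor with distinct, finite, non-zero
$\nu_k$. Put $\hat V=\gamma A(0)\prod_k(1-\lambda/\nu_k)$, and let $\hat W$ be
the monic polynomial of degree $n$ with $\nu_k\hat W(\nu_k)=-w_k$. Then
(\ref{poly}) defines a polynomial $\hat U$ of degree at most $n$, and
$\hat U(0)=-\gamma A(0)$. The partial fraction expansions of $U,V,W$ have the
form (\ref{UVW}), with $x_j^2$, $y_j^2$, $\epsilon_jx_jy_j$ replaced by
\[
 X_j=\frac{\hat U(a_j)}{a_jA'(a_j)},\qquad
 Y_j=\frac{\hat V(a_j)}{a_jA'(a_j)},\qquad
 Z_j=-\frac{\hat W(a_j)}{A'(a_j)} .
\]
These are rational functions of $\cD$, and (\ref{poly}) at $\lambda=a_j$ gives
$Z_j^2=a_jX_jY_j$. The numbers $X_j$ and $Y_j$ cannot both vanish, since $a_j$
would then be a double root of $\Delta$. Hence, if $\cD$ is real and all
$X_j,Y_j\ge0$, exactly $2^n$ real points of the level have divisor $\cD$. They
differ by the sign changes $\varsigma$.

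{\em Step 2: the variable $y$.} Write $z(\cD)=u+\eta$. We have
\begin{equation}\label{Y}
 Y_j=\frac{\gamma A(0)}{a_jA'(a_j)}\prod_k\frac{\nu_k-a_j}{\nu_k}.
\end{equation}
By (\ref{Rval}), $\Delta'(a_j)=-a_j^2F_jA'(a_j)^2$ and
$\Delta'(0)=\gamma^2A(0)^2$. Lemma 2 therefore shows that $Y_j$ equals
$\Theta_{a_j}(u+\eta)^2/\Theta_O(u+\eta)^2$ times a constant of modulus
$|F_j|^{1/2}$. For real $\cD$ we have $\nu_k\le a_j$ when $k\le j$ and
$\nu_k\ge a_j$ when $k>j$, so (\ref{Y}) is non-negative. The constant is thus
positive, and $Y_j=q_j(u+\eta)^2$.

By Lemma 2 again, a real divisor has $\nu_1=0$ exactly when
$\vartheta_{e_1}(u+\eta)=0$. As $\nu_1\to0$, the quantity
$\gamma+\sum_jY_j=V(\infty)=\gamma\prod_k(a_k/\nu_k)$ tends to infinity.

{\em Step 3: the variable $x$.} The function $f=w+\lambda\hat W$ on $\Gamma$
vanishes at $O$ and on $\cD$. It has a pole of order $n+1$ at $\infty_+$, a
pole of order at most $n$ at $\infty_-$, and no other poles. Its divisor is
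therefore
\[
 O+\cD+\tilde\cD-(n+1)\infty_+-n\,\infty_-,
\]
with $\tilde\cD$ effective of degree $n$. Abel's theorem gives
\begin{equation}\label{abel}
 z(\tilde\cD)\equiv-u-v(O).
\end{equation}
In particular $\tilde\cD$ is generic when $\cD$ is. The product of $f$ and its
image under $w\mapsto-w$ is $\lambda\hat U\hat V$. So for generic $\cD$ the
points of $\tilde\cD$ are $(\lambda,-\lambda\hat W(\lambda))$, with $\lambda$
running over the $n$ roots of $\hat U$. It follows that $X_j$ is given by
(\ref{Y}), with $\tilde\cD$ in place of $\cD$ and with the opposite sign. Since
$v(O)=-\frac i2Be_1$, Step 2 and (\ref{quasi}) give
\[
 X_j=-q_j(u-\tfrac i2Be_1)^2
 =-\bigl(e^{\pi ie_1\cdot s_j/2}p_j(u)\bigr)^2=p_j(u)^2 .
\]

The meromorphic functions $Z_j$ and $\epsilon_jp_j(u)q_j(u+\eta)$ now have the
same square. They are therefore equal for one of the two choices of sign in
$q_j$, and we make that choice. With Step 1 this proves (\ref{param}).
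Statement (\ref{ident}) follows because the point determines $u$ modulo
$\ZZ^n$, and the shift by $l$ multiplies both $p_j$ and $q_j$ by
$(-1)^{(d_j+e_1)\cdot l}$.

{\em Step 4: the dynamics.} By continuity it suffices to consider generic real
$u$. By (\ref{step}), the first half of the map fixes $\hat V$ and changes the
sign of $\hat W$ at its roots. So it sends $z(\cD)$ to $-z(\cD)$, that is, $u$
to $-u-2\eta$. As $y$ is unchanged, (\ref{parity}) shows that $\varsigma_j$
becomes $-\sigma_j\varsigma_j$. Hence
\[
 x_j'=-\sigma_j\varsigma_j\,p_j(-u-2\eta)=-\varsigma_j\,p_j(u+2\eta).
\]
In the same way the second half changes the sign of $z(\tilde\cD)$. By
(\ref{abel}) it sends the parameter $-u-2\eta$ to $u+2\eta$. It leaves $x'$
unchanged, so the final sign matrix is $-\varsigma$. The first equation of
(\ref{map}) now reads
\[
 p_j(u+\eta)-p_j(u-\eta)=\frac{2\epsilon_j\,q_j(u)}{|q(u)|^2+\gamma},
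\]
which gives the sign rule stated under Table 1.

{\em Step 5: the tori.} By (\ref{ident}), each component is a torus and there
are $2^{n-r'}$ components, where $r'$ is the rank modulo $2$ of the vectors
$d_j+e_1$. The vectors $e_k+e_1$, $2\le k\le n+1$, are independent modulo $2$.
So the rank drops by one if $d_1=e_1$, that is if $F_1>0$. It also drops by one
for each $j$ with $d_{j-1}=d_j$, that is with $F_{j-1}<0<F_j$. Thus $n-r'=r$.
\done

\head{Remark 1} Let $n=1$ and $F_1=1$, and let $k$, $k'$, ${\bf K}$ be the
modulus, complementary modulus and quarter period for the nome $e^{-\pi B}$.
Table 1 gives $p(u)=\sqrt{k'}\,\mathrm{nd}(2{\bf K}u)$ and
$q(u)=\sqrt{k'}\,\mathrm{sc}(2{\bf K}u)$. This is the parametrization of
(\ref{curve}) in \cite[Table 1, Case 1]{Iat}.

\head{Remark 2} On a positive level $p_1>0$. There are two tori, given by
$x_1>0$ and $x_1<0$, and the map interchanges them. It is therefore not the
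square of any homeomorphism of their union. In this sense the positive levels
are genuinely asymmetric in every dimension.

\medskip
We now let the level vary. The frequency vector lies in the open simplex
\[
 {\cal S}=\{\omega\in\RR^n:\ \omega_j>0,\ \omega_1+\dots+\omega_n<1\}.
\]

\head{Theorem 2} {\em (i) At an admissible level, the matrix
$\partial\omega/\partial F$ is singular if and only if
\begin{equation}\label{tau}
 \tau:=\sum_{k=0}^n\frac{A(\mu_k)}{T(\mu_k)}=0 .
\end{equation}

(ii) There is a function $\gamma_*:{\cal S}\to(0,\infty]$, depending only on
$\epsilon$, such that for every $\gamma>0$ the map $F\mapsto\omega$ is a real
analytic diffeomorphism
\[
 (0,\infty)^n\longrightarrow\{\omega\in{\cal S}:\ \gamma<\gamma_*(\omega)\}.
\]
If $\gamma_*(\omega)$ is finite, then one of $F_2,\dots,F_n$ tends to zero on
the level with frequency $\omega$ as $\gamma\uparrow\gamma_*(\omega)$. In
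particular $\gamma_*=\infty$ when $n=1$.}

\medskip
In the proof we allow $\gamma$ to vary too. By (\ref{R}), the roots
$\mu=(\mu_0,\dots,\mu_n)$ are analytic coordinates in place of $(\gamma,F)$,
with
\begin{equation}\label{gam}
 \gamma^2=|\mu_0|\prod_{j=1}^n\frac{\mu_j}{a_j}.
\end{equation}
The positive levels, for all $\gamma>0$ together, correspond to the box
\[
 {\cal M}=\{\mu:\ \mu_0<0,\ \ a_j<\mu_j<a_{j+1}\ (1\le j\le n)\}.
\]

\head{Lemma 3} {\em If two points of ${\cal M}$ have the same frequencies, then
one of the corresponding sets $E$, $\tilde E$ contains the other.}

\head{Proof.} The bands $I_k$ and $\tilde I_k$ start from a common end point
and extend in the same direction, so one contains the other. Let $J$ be the set
of $k\in\{0,\dots,n\}$ with $I_k\subsetneq\tilde I_k$. We must show that $J$ is
empty or contains every $k$. Suppose that neither holds.

Let $h$ be continuous on the sphere, harmonic off
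$\bigcup_k(I_k\cap\tilde I_k)$, and equal on $I_k\cap\tilde I_k$ to $1$ for
$k\in J$ and to $0$ for $k\notin J$. Then $0<h<1$ elsewhere. Since $h=1$ on
$I_k$ for $k\in J$,
\[
 h(\infty)=\int h\,d\rho\ \ge\ \sum_{k\in J}\omega_k .
\]
On the other hand, $h=0$ on $\tilde I_k$ for $k\notin J$. For $k\in J$ we have
$h<1$ on $\tilde I_k\setminus I_k$, which has positive $\tilde\rho$-measure.
Hence
\[
 h(\infty)=\int h\,d\tilde\rho\ <\ \sum_{k\in J}\omega_k ,
\]
a contradiction. \done

\head{Proof of Theorem 2.} {\em Step 1: the criterion.} The differential
$T\,d\lambda/w$ has period zero over each gap and period $\pm2\pi i\omega_k$
around $I_k$. Let $\delta\mu$ be a tangent vector with $\delta\omega=0$, and
consider the variation $\delta(T/w)\,d\lambda$ at fixed $\lambda$. It is odd in
$w$ and has no periods. It is regular at $\infty_\pm$, because $T$ is monic.
Its only possible poles are double poles at the $\mu_k$.

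This variation is therefore the differential of an odd meromorphic function
with at most simple poles at the $\mu_k$. Such a function is a polynomial in
$\lambda$ times $w/R$, and regularity at infinity forces the polynomial to be a
constant $-\beta$. Thus
\[
 \delta\Bigl(\frac Tw\Bigr)=-\beta\,\frac{d}{d\lambda}\,\frac{w}{R}
 =-\beta\,\frac{d}{d\lambda}\,\frac{\lambda A}{w}.
\]
At $\lambda=\mu_k$ the leading terms of the two sides are
$T(\mu_k)\,\delta\mu_k$ and $\beta\mu_kA(\mu_k)$, each divided by
$2(\lambda-\mu_k)w$. Hence
\begin{equation}\label{flow}
 \delta\mu_k=\beta\,\mu_k\,\frac{A(\mu_k)}{T(\mu_k)}\qquad(0\le k\le n).
\end{equation}
The kernel of $d\omega:\RR^{n+1}\to\RR^n$ is non-zero, so it is exactly the
line (\ref{flow}). Along this line (\ref{gam}) gives
$\delta\log\gamma^2=\beta\tau$. The kernel is thus tangent to
$\gamma=\mbox{constant}$ if and only if $\tau=0$. This proves (i).

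{\em Step 2: positive levels.} On ${\cal M}$ the right end of $G_j$ is $a_j$,
so no $\mu_k$ lies in $[c_j,a_j]$. Every factor of
\[
 \frac{A(\mu_k)}{T(\mu_k)}=\prod_{j=1}^n\frac{\mu_k-a_j}{\mu_k-c_j}
\]
is then positive, and $\tau>0$. So $\mu\mapsto(\gamma,\omega)$ is a local
diffeomorphism on ${\cal M}$. It is also injective. Indeed, distinct points
with the same $\omega$ have nested sets $E$ by Lemma 3, and by (\ref{gam}) the
larger set has strictly larger $\gamma$.

Fix $\omega^*\in{\cal S}$, and let $\Sigma$ be the set of values of $\gamma$ at
the points of ${\cal M}$ with frequency $\omega^*$. It is open, and it remains
to show that it is an interval $(0,\gamma_*)$ with the stated behaviour at
$\gamma_*$.

{\em Step 3: $\Sigma$ is not empty.} Integrate the potential of $\rho$ against
the equilibrium measure of $I_k$ and exchange the two integrations. This gives
\begin{equation}\label{pot}
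 \omega_k\log\frac{4}{|I_k|}=C(E)+O(1)\qquad(0\le k\le n),
\end{equation}
uniformly as long as the bands stay bounded and stay apart from each other.
Let $\xi$ range over a small closed ball in ${\cal S}$ centred at $\omega^*$,
and put $\xi_0=1-\xi_1-\dots-\xi_n$. For large $L$ take the point of ${\cal M}$
with $|I_k|=4e^{-L/\xi_k}$. Then (\ref{pot}) reads
$\omega_kL=\xi_kC(E)+O(1)$. Summing over $k$ gives $C(E)=L+O(1)$, and so
$\omega(\xi)=\xi+O(1/L)$ uniformly. For large $L$ the map
$\xi\mapsto\xi-\omega(\xi)+\omega^*$ sends the ball into itself. By Brouwer's
theorem it has a fixed point, at which $\omega(\xi)=\omega^*$.

{\em Step 4: the end points of $\Sigma$.} Suppose that a component of $\Sigma$
has a left end point $\gamma_0>0$. As $\gamma\downarrow\gamma_0$ the sets $E$
decrease, so $\mu$ has a limit and no gap closes. By (\ref{gam}), $|I_0|$ stays
bounded below. Hence $C(E)\le\log(4/|I_0|)$ stays bounded above, and by
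(\ref{pot}) no band shrinks to a point. The limit therefore lies in ${\cal M}$,
and $\gamma_0\in\Sigma$, which is impossible. So $\Sigma=(0,\gamma_*)$.

Finally suppose that $\gamma_*<\infty$. As $\gamma\uparrow\gamma_*$ the
$|\mu_k|$ increase and their product is bounded, so they converge. The limit is
not in ${\cal M}$, because $\gamma_*\notin\Sigma$. Hence $\mu_j\to a_{j+1}$ for
some $1\le j<n$, and $F_{j+1}\to0$ by (\ref{Rval}). \done

\head{Remark 3} Theorems 1 and 2 classify the periodic orbits on positive
levels, if orbits are continued through $y=\infty$ by (\ref{orbit}). Apply
(\ref{ident}) with $l=2N\eta$ and use (\ref{eta}). One point of the level, and
then every point, is fixed by the $N$th iterate if and only if
\[
 N,\ N\omega_1,\ \dots,\ N\omega_{n-1}\in2\ZZ,\qquad N\omega_n\in\ZZ .
\]
Each rational $\omega\in{\cal S}$ is carried by exactly one positive level if
$\gamma<\gamma_*(\omega)$, and by none otherwise. Since all of
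$\omega_0,\dots,\omega_n$ are positive, every period is at least $2n$. The
value $2n$ is attained for small $\gamma$, at
$\omega=(\frac1n,\dots,\frac1n,\frac1{2n})$.

\head{Remark 4} Positivity cannot be dropped from Theorem 2(ii). Take $n=1$ and
$F_1<0$, so that $\mu_0<0<\mu_1<a_1$. As $F_1\uparrow0$ the band $I_1$ shrinks
to a point, and $\omega_1\to0$ by (\ref{pot}). As $F_1\to-\infty$ we have
$\mu_0\to-\infty$. Filling the gap can only decrease the measure of $I_0$, so
$\omega_1$ is at most the equilibrium measure of $[0,a_1]$ in $[\mu_0,a_1]$,
which tends to zero. Hence $\omega_1$ has a maximum on $F_1<0$.

\section{Symmetric Case}

Consider, still under (\ref{hyp}), the discrete Garnier map \cite{Sur}
\begin{equation}\label{sym}
 x'=y\,,\qquad y'=-x-\frac{2\epsilon y}{|y|^2+\gamma}\,.
\end{equation}
It is the first half of (\ref{map}) followed by the interchange of $x$ and $y$.
Replace $-\gamma$ by $\gamma$ in $U$, and $x_j^2-y_j^2$ by $x_j^2+y_j^2$ in
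$F_j$. Then (\ref{step}) is unchanged, the interchange swaps $U$ and $V$, and
(\ref{R}) and (\ref{Rval}) hold with $-\gamma^2$ in place of $\gamma^2$. We now
call a regular level admissible if $0<\mu_0<\mu_1<\dots<\mu_n$ and the bands
$I_0=[0,\mu_0],I_1,\dots,I_n$ are disjoint and in increasing order. The
definitions of $\omega$, $\eta$, $\vartheta_d$ and $d_j$ are as before. Put
\[
 p_j(u)=|F_j|^{1/4}\,\frac{\vartheta_{d_j}(u+s_j/2)}{\vartheta_0(u)} .
\]
Solving such maps in theta functions is standard over $\CC$. The point of the
next result is its statement about the frequencies.

\head{Theorem 3} {\em A regular level of (\ref{sym}) has real points if and
only if it is admissible, and every positive level is admissible. There is a
diagonal sign matrix $\iota$ such that the real points are
\[
 (x,y)=\bigl(\varsigma\,p(u),\ \varsigma\iota\,p(u+\eta)\bigr),\qquad u\in\RR^n,
\]
and the map acts by $(\varsigma,u)\mapsto(\varsigma\iota,u+\eta)$. The sign of
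$\iota_jp_j(u)$ is opposite to that of $p_j(u+\eta)+p_j(u-\eta)$.

The matrix $\partial\omega/\partial F$ is singular if and only if (\ref{tau})
holds. There is a function $\gamma_*^{\,\rm s}:{\cal S}\to(0,\infty]$,
depending only on $\epsilon$, such that $F\mapsto\omega$ is a real analytic
diffeomorphism from $(0,\infty)^n$ onto
$\{\omega\in{\cal S}:\gamma<\gamma_*^{\,\rm s}(\omega)\}$.}

\head{Proof.} We list the changes to Section 2. In Lemma 1 the sign of $R(0)$
is reversed, so the root $\mu_0$ moves from $(-\infty,0)$ to $(0,\nu_1)$. For a
positive level it lies in $(0,a_1)$.

Now $O=b_0$, so $v(O)=0$ and $\Theta_O=\vartheta_0$, and no real divisor is
excluded. The modulus of $\Delta'(0)$ is still $\gamma^2A(0)^2$, so Step 2 of
the proof of Theorem 1 gives $Y_j=p_j(u+\eta)^2$. Since
$\hat U(0)=\hat V(0)$ and $z(\tilde\cD)\equiv-u$, Step 3 gives $X_j=p_j(u)^2$
and $Z_j=\iota_j\epsilon_jp_j(u)p_j(u+\eta)$ with constant signs $\iota_j$.
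The parity is now $p_j(-u)=-\sigma_jp_j(u)$. So Step 4 shows that the first
half of (\ref{map}) sends $x$ to $\varsigma\,p(u+2\eta)$. This is the stated
action, and substitution in (\ref{sym}) gives the sign rule.

For the frequencies, replace the condition $\mu_0<0$ in ${\cal M}$ by
$0<\mu_0<a_1$. Formula (\ref{gam}) is unchanged. On ${\cal M}$ it remains true
that $a_j$ is the right end of $G_j$, and that enlarging any band increases
$\gamma$. These are the properties used in Lemma 3, in Steps 1--3 of the proof
of Theorem 2 and in the first part of its Step 4, so those arguments apply
without change. \done

\head{Remark 5} The map (\ref{sym}) is an analytic diffeomorphism of
$\RR^{2n}$ preserving the exact symplectic form
$\sum_jdx_j\wedge dy_j/\epsilon_j$. The restriction of this form to a positive
level is invariant under $u\mapsto u+\eta$. If $1,\eta_1,\dots,\eta_n$ are
rationally independent, the restriction has constant coefficients in $u$, and
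it vanishes because it is exact. Such levels are dense by Theorem 3, so all
positive levels are Lagrangian. Theorem 3 therefore verifies Kolmogorov's
non-degeneracy condition on every positive level of the discrete Garnier map,
in every dimension and at every amplitude.

\end{document}
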